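\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bs}{\backslash}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\eps}{\epsilon}
\newcommand{\AI}{{\mathcal{AI}}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\PGSp}{{\rm PGSp}}
\newcommand{\Sp}{{\rm Sp}}
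\newcommand{\Ad}{{\rm Ad}}
\newcommand{\As}{{\rm As}}
\newcommand{\std}{{\rm std}}
\newcommand{\st}{{\rm st}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\disc}{{\rm disc}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{On the GRH exponent for Fourier coefficients of Siegel cusp forms of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under GRH, Comtat, Marzec-Ballesteros and Saha bounded the Fourier coefficients of a Siegel cusp form of weight $k$ for $\Sp_4(\Z)$ by $\det(S)^{(k-1)/2+\eps}$. We show that this exponent cannot be lowered for tempered forms on congruence subgroups: it is attained, at primitive matrices, by tempered eigenforms of weight $2$ that need not be endoscopic. For $\Sp_4(\Z)$ we prove without any hypothesis that the same bound holds in mean square over the classes of each individual discriminant. We also evaluate the local Bessel integrals for ramified characters, which turns the main inequality of those authors into an identity. As a consequence, the sum of the central values of all ring class twists of discriminant $D$ of a spinor $L$-function is $O(|D|^{1+\eps})$.
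\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
For an elliptic Hecke eigenform, the size of the Fourier coefficients is governed by the Hecke eigenvalues, and the optimal bound is equivalent to temperedness. In degree $2$ this link is broken, and the true size of the coefficients is unknown even for forms that are known to be tempered.

Let $F$ be a holomorphic Siegel cusp form of degree $2$ and weight $k$, with Fourier expansion
\[
F(Z)=\sum_{S}a(F,S)e^{2\pi i\Tr(SZ)}.
\]
Here $S=\mat{a}{b/2}{b/2}{c}$ runs over positive definite matrices with $a,b,c\in\Z$. We write $\disc(S)=b^2-4ac$ and $c(S)=\gcd(a,b,c)$, and call $S$ primitive if $c(S)=1$. Put $\Gamma=\Sp_4(\Z)$. For $F\in S_k(\Gamma)$ orthogonal to the Saito--Kurokawa lifts, the conjecture of Resnikoff and Salda\~na \cite{RS} predicts that
\begin{equation}\label{e:delta}
a(F,S)\ll_{F,\eps}\det(S)^{\frac k2-\delta+\eps}
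\end{equation}
holds with $\delta=3/4$. Unconditionally, \eqref{e:delta} was proved with $\delta=1/4$ by Kitaoka \cite{Kit}, with $\delta=13/36$ by Kohnen \cite{Koh92,Koh93}, and with $\delta=5/12$ by Wang and Yi \cite{WY}. Assing \cite{Ass} does better for fundamental $S$ of small minimum.

Comtat, Marzec-Ballesteros and Saha \cite{CMS} obtained $\delta=1/2$ under GRH. Their other inputs are temperedness and the refined Gan--Gross--Prasad formula of Furusawa and Morimoto \cite{FM}. They bound the sum of $|a(F,S)|^2$ over a class group and then keep a single term, a step that they expect to be wasteful. Wang and Yi \cite[Sec.~1]{WY} ask whether GRH gives some $\delta>1/2$.

Our first result shows that on congruence subgroups a tempered form can have single coefficients that are this large. We call an eigenform \emph{tempered} if the Satake parameters of its standard $L$-function have absolute value $1$ at all primes not dividing the level.

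\begin{theorem}[see Theorem \ref{t:large}]\label{t:introlarge}
Let $K$ be an imaginary quadratic field, and let $E$ be a real quadratic field or $\Q\oplus\Q$, with associated character $\chi_E$. There exist a level $N$, a tempered cuspidal eigenform $F\in S_2(\Gamma_0(N),\chi_E)$ of degree $2$, and primitive matrices $S_j$ with $\Q(\sqrt{\disc(S_j)})=K$ and $\det(S_j)\to\infty$, such that
\[
|a(F,S_j)|\asymp_F\det(S_j)^{1/2}.
\]
If $E$ is a field, then the standard $L$-function of $F$ has no pole at $s=1$, so $F$ is not a Yoshida lift.
\end{theorem}

Thus \eqref{e:delta} fails for these forms for every $\delta>1/2$, and temperedness does not imply the Resnikoff--Salda\~na bound in degree $2$. The degree $2$ exceptions previously known to us, namely Saito--Kurokawa lifts and theta series of binary forms (see \cite{BR,PS}), are non-tempered. An affirmative answer to the question of Wang and Yi must therefore use the weight or the level in an essential way.

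For $\Gamma$ itself, we remove GRH from the bound $\delta=1/2$ in mean square over the classes of any \emph{single} discriminant. Below, $[S]$ denotes an $\SL_2(\Z)$-equivalence class.

\begin{theorem}[see Theorem \ref{t:meansquare}]\label{t:intromean}
Let $F\in S_k(\Gamma)$. For every $D<0$,
\[
\sum_{[S]:\ \disc(S)=D}|a(F,S)|^2\ll_{F,\eps}|D|^{k-\frac12+\eps}.
\]
Hence for $\eta>0$ we have $|a(F,S)|\le\det(S)^{\frac{k-1}2+\eta}$ for all but $O_{F,\eps}(|D|^{\frac12-2\eta+\eps})$ of these classes.
\end{theorem}

A genus of primitive forms contains $|D|^{1/2+o(1)}$ classes, so the last bound holds for almost all classes in every genus. Kohnen \cite{Koh22} showed, for even $k$, that at least one class in each genus satisfies \eqref{e:delta} with $\delta=31/72$. He obtained $\delta=1/2$ for such a class from the Lindel\"of bound for quadratic Dirichlet $L$-functions. Summing the pointwise bound of \cite{WY} over the classes would give the exponent $k-\frac13$ in Theorem \ref{t:intromean}.

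Our third result answers a question raised in the introduction of \cite{CMS}. Write $D=dM^2$ with $d<0$ fundamental. Let $H_D$ be the class group of the order of discriminant $D$, let $h(D)=|H_D|$, and let $w(D)$ be the number of units of this order. A character $\Lambda$ of $H_D$ has a conductor $C(\Lambda)\mid M$, and is \emph{primitive} if $C(\Lambda)=M$.

\begin{theorem}[see Theorem \ref{t:identity}]\label{t:introidentity}
Let $F\in S_k(\Gamma)$ be a Hecke eigenform that is not a Saito--Kurokawa lift, and let $\pi$ be the associated automorphic representation. For all $D=dM^2<0$ and $L\ge1$,
\begin{equation}\label{e:introidentity}
\sum_{\substack{[S]:\ c(S)=L\\ \disc(S)=L^2D}}\frac{|a(F,S)|^2}{\langle F,F\rangle}
=c_k\,\frac{w(D)^2}{h(D)}\,L^{2k-3}|D|^{k-1}\sum_{\Lambda\in\widehat{H_D}}|U(\Lambda;L,M)|^2\,\frac{L(1/2,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}.
\end{equation}
Here $c_k>0$ is the constant of the known case $L=M=1$. The factor $U(\Lambda;L,M)$ is the explicit polynomial \eqref{e:U} in the Satake parameters, and equals $1$ if $L=1$ and $\Lambda$ is primitive.
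\end{theorem}

An identity lets us pass from Fourier coefficients back to $L$-values, which the inequality of \cite[Theorem 1.1]{CMS} does not.

\begin{corollary}\label{c:moment}
With $\pi$ as in Theorem \ref{t:introidentity}, for every $D=dM^2<0$ we have
\[
\sum_{\Lambda\in\widehat{H_D}}L(1/2,\pi\times\AI(\Lambda))\ll_{\pi,\eps}|D|^{1+\eps}.
\]
\end{corollary}

The terms are non-negative, and $|D|^{1+\eps}$ is the convexity bound for one of them. So all but $O(|D|^{\eta+\eps})$ of these central values satisfy the subconvex bound $|D|^{1-\eta}$.

These results fall short of the main open problem. We do not improve the exponent $5/12$ for all $S$, and the Resnikoff--Salda\~na conjecture for $\Gamma$ remains open, since the construction behind Theorem \ref{t:introlarge} needs weight $2$ and non-trivial level.

We now describe the proofs and the earlier ideas they use. The local integral behind Theorem \ref{t:introidentity} is never computed directly. We identify it as a spectral density, in the spirit of Sakellaridis and Venkatesh \cite{SV}, and determine the density from Sugano's formula \cite{Sug}. Related ramified integrals, for $p$-stabilized vectors, were computed by Hsieh and Yamana \cite{HY}. For fundamental $D$, Theorem \ref{t:intromean} follows quickly from Kohnen's estimate for Jacobi forms and a mean value bound. General $D$ needs a bound for the Fourier--Jacobi coefficients whose index is divisible by a given square. We prove it by reducing to a count of lattice points.

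The forms in Theorem \ref{t:introlarge} are theta lifts from definite quaternary spaces, as in \cite{Yos}. Their large coefficients come from the spinor exceptions of ternary forms \cite{SP}. The same kind of obstruction explains the hypothesis of large minimum in the mixing conjecture of Michel and Venkatesh \cite{MV}. Our observation is that it survives in a tempered cuspidal eigenform, which we produce by a globalization argument of the type used in \cite{PSP}.

\subsection*{Notation}
Implied constants may depend on the quantities shown as subscripts. In Sections \ref{s:global} and \ref{s:large} they may always depend on $F$ and $\eps$. Global $L$-functions carry no archimedean factors and have centre $1/2$. We write $\chi_d$ for the character of $\Q(\sqrt d)$, and $S[v]={}^tvSv$. For an algebraic group $\mathcal G$ over $\Q$ we put $[\mathcal G]=\mathcal G(\Q)\bs\mathcal G(\A)$.

\section{Local calculations}\label{s:local}
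In this section $F$ is a non-archimedean local field of characteristic zero, with ring of integers $\OF$, maximal ideal $\p=\varpi\OF$ and residue field of order $q$.

\subsection{Basic facts and definitions}
We use the setting of \cite[Sec.~2.1]{CMS}, including the standard assumptions made there. Thus $K$ is a quadratic \'etale $F$-algebra with quadratic character $\chi_K$, and $R=TN\subset\GSp_4(F)$ is the Bessel subgroup, with $T\simeq K^\times$. It carries a character $\Lambda\otimes\theta$ with $\Lambda|_{F^\times}=1$. Put $U_T(0)=\OF_K^\times$ and $U_T(m)=\OF^\times(1+\p^m\OF_K)$ for $m\ge1$, and let $c=c(\Lambda)$ be the least $m$ such that $\Lambda$ is trivial on $U_T(m)$. The groups $N(\OF)$ and $\OF^\times\bs U_T(0)$ have volume $1$. Set
\[
h(\ell,m)=\diag(\varpi^{\ell+2m},\varpi^{\ell+m},1,\varpi^m).
\]
The elements $h(\ell,m)$ with $\ell\in\Z$ and $m\ge0$ represent $R\bs\GSp_4(F)/\GSp_4(\OF)$.

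Let $\pi$ be a tempered spherical representation of $G=\PGSp_4(F)$, with Satake parameters $\alpha^{\pm1},\beta^{\pm1}$ in $\Sp_4(\C)$. Let $\Phi_\pi$ be its zonal spherical function and $B_\pi$ its spherical $(\Lambda,\theta)$-Bessel function. By Sugano \cite{Sug}, $B_\pi(h(\ell,m))$ vanishes unless $\ell\ge0$ and $m\ge c$, and $B_\pi(h(0,c))\ne0$. We put
\begin{equation}\label{e:u}
u_\pi(\ell,m)=q^{2(m-c)+3\ell/2}\,\frac{B_\pi(h(\ell,m))}{B_\pi(h(0,c))}\qquad(\ell\ge0,\ m\ge c).
\end{equation}
Sugano's formula, recorded in \cite[Sec.~2.3]{CMS}, gives these numbers as explicit Laurent polynomials in $\alpha,\beta$. By \cite[Proposition 2.1]{CMS},
\begin{equation}\label{e:ubound}
u_\pi(\ell,m)\ll(\ell+1)^3(m-c+1)^3.
\end{equation}

The local Bessel integral attached to the translate of the spherical vector by $h=h(\ell,m)$ is
\[
J_\pi(\ell,m)=\int_{F^\times\bs T}\int_N^{\st}\Phi_\pi(h^{-1}tnh)\,\Lambda^{-1}(t)\theta^{-1}(n)\,dn\,dt,
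\]
where the inner integral is the stable integral of \cite{Liu}. Its normalized version is
\[
J^\sharp_\pi(\ell,m)=\frac{L(1,\pi,\Ad)L(1,\chi_K)}{\zeta_F(2)\zeta_F(4)L(1/2,\pi\times\AI(\Lambda^{-1}))}\,J_\pi(\ell,m).
\]
By uniqueness of Bessel models, $J_\pi(\ell,m)$ is proportional to $|B_\pi(h(\ell,m))|^2$. Hence
\begin{equation}\label{e:Jratio}
J^\sharp_\pi(\ell,m)=q^{-4(m-c)-3\ell}\,|u_\pi(\ell,m)|^2\,J^\sharp_\pi(0,c).
\end{equation}
If $F=\Q_p$ and $c=0$, then $J^\sharp_\pi(0,0)=1$ by \cite[Theorem 2.1]{DPSS}.

\subsection{Main result}
\begin{proposition}\label{p:local}
If $c=c(\Lambda)\ge1$, then $J^\sharp_\pi(0,c)=q^{-4c}L(1,\chi_K)^2$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:local}}
Identify the tempered spherical dual of $G$ with the space of conjugacy classes of ${\rm USp}(4)$. Let $\mu_{\rm ST}$ be the measure on it induced by the Haar probability measure.

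\begin{lemma}\label{l:characters}
Suppose that $c\ge1$. For $\ell,m\ge0$, the integral $\int u_\pi(\ell,c+m)\,d\mu_{\rm ST}(\pi)$ equals $1$ if $\ell=m=0$, and equals $0$ otherwise.
\end{lemma}
\begin{proof}
For $c\ge1$, Sugano's formula reads
\begin{equation}\label{e:sugano}
\sum_{\ell,m\ge0}u_\pi(\ell,c+m)x^my^\ell=\frac{(1+x)(1+xy^2)-xy(\alpha+\alpha^{-1}+\beta+\beta^{-1})}{\prod_{\pm,\pm}(1-\alpha^{\pm1}\beta^{\pm1}x)\ \prod_{\pm}(1-\alpha^{\pm1}y)(1-\beta^{\pm1}y)}.
\end{equation}
By Weyl's formula, the irreducible character of $\Sp_4(\C)$ of highest weight $(\ell+m,m)$ is the sum of the eight Weyl conjugates of
\[
\frac{\alpha^{\ell+m}\beta^m}{(1-\alpha^{-2})(1-\beta^{-2})(1-\alpha^{-1}\beta^{-1})(1-\alpha^{-1}\beta)}.
\]
Multiply by $x^my^\ell$, sum the geometric series, and put the eight terms over a common denominator. The result is the right side of \eqref{e:sugano}. So $u_\pi(\ell,c+m)$ is this irreducible character, and the lemma follows from orthogonality of characters.
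\end{proof}

Let $\mathbf K=\PGSp_4(\OF)$ have volume $1$, let $\bar R$ be the image of $R$ in $G$, and put $h=h(0,c)$. Let $f$ be a compactly supported $\mathbf K$-bi-invariant function on $G$, and let $\hat f(\pi)$ be its eigenvalue on the spherical vector of $\pi$. Note that $f(g^{-1})=f(g)$. We compute
\[
I(f)=\int_{\bar R}f(h^{-1}rh)\,(\Lambda\otimes\theta)^{-1}(r)\,dr
\]
in two ways.

\subsubsection{The spectral side}
By Macdonald \cite{Mac} we have $f(g)=\int\hat f(\pi)\Phi_\pi(g)\,d\mu_{\rm Pl}(\pi)$, where
\[
d\mu_{\rm Pl}(\pi)=\frac{L(1,\pi,\Ad)}{\zeta_F(2)\zeta_F(4)}\,d\mu_{\rm ST}(\pi).
\]
For fixed $t$, the stable integral in $J_\pi(0,c)$ equals the integral over any sufficiently large subgroup $N(\p^{-j})$, with a threshold that does not depend on $\pi$. It is also bounded by an integrable function of $t$ that does not depend on $\pi$. Both facts are contained in the proofs of \cite[Propositions 2.8 and 2.2]{CMS}. Therefore $J_\pi(0,c)$ is continuous in $\pi$, and Fubini's theorem gives
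\begin{equation}\label{e:spectral}
I(f)=\int\hat f(\pi)\,J_\pi(0,c)\,\frac{L(1,\pi,\Ad)}{\zeta_F(2)\zeta_F(4)}\,d\mu_{\rm ST}(\pi).
\end{equation}

\subsubsection{The geometric side}
We have $\hat f(\pi)B_\pi(h)=\int_Gf(h^{-1}g)B_\pi(g)\,dg$. Splitting this integral into the double cosets $\bar Rh(\ell,m)\mathbf K$ gives a finite sum
\[
\hat f(\pi)=\sum_{\ell\ge0,\ m\ge c}\gamma_{\ell,m}(f)\,u_\pi(\ell,m),
\]
whose coefficients do not depend on $\pi$. Put $v=\vol(\bar R\cap h\mathbf Kh^{-1})$. Since $\bar R$ is unimodular,
\[
\gamma_{0,c}(f)=\frac1v\int_{\bar R}f(h^{-1}rh)(\Lambda\otimes\theta)(r)\,dr=\frac{I(f)}v.
\]
Lemma \ref{l:characters} now gives
\begin{equation}\label{e:geometric}
I(f)=v\int\hat f(\pi)\,d\mu_{\rm ST}(\pi).
\end{equation}
An element $t\mat{1}{X}{}{1}$ lies in $h\mathbf Kh^{-1}$ exactly when $t\in F^\times U_T(c)$ and $X\in\mat{\p^{2c}}{\p^c}{\p^c}{\OF}$. As $[U_T(0):U_T(c)]=q^cL(1,\chi_K)^{-1}$, we get $v=q^{-4c}L(1,\chi_K)$.

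\subsubsection{Conclusion}
The functions $\hat f$ are dense in the continuous functions of $\pi$. Comparing \eqref{e:spectral} with \eqref{e:geometric}, we obtain
\[
J_\pi(0,c)=q^{-4c}L(1,\chi_K)\,\frac{\zeta_F(2)\zeta_F(4)}{L(1,\pi,\Ad)}.
\]
Finally $L(s,\pi\times\AI(\Lambda^{-1}))=1$, because $\pi$ is unramified and $\Lambda$ is ramified. This proves Proposition \ref{p:local}.\qed

\section{Identities and bounds for Fourier coefficients}\label{s:global}

\subsection{Bessel periods and Fourier coefficients}
Let $F\in S_k(\Gamma)$ be a Hecke eigenform that is not a Saito--Kurokawa lift. Let $\phi_F$ be its adelization and $\pi=\otimes\pi_v$ the representation it generates. Each $\pi_p$ is tempered and spherical. Fix $D=dM^2$, $L\ge1$ and $\Lambda\in\widehat{H_D}$, and write $L=\prod p^{\ell_p}$ and $M=\prod p^{m_p}$. We recall two facts, with the normalizations of \cite[Sec.~3.2]{CMS}.

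First, there is a bijection $x\mapsto[S_x]$ from $H_D$ to the set of classes of content $L$ and discriminant $L^2D$. Let $\phi_F^{L,M}$ be the translate of $\phi_F$ by $\prod_ph(\ell_p,m_p)$, and let $B(\,\cdot\,,\Lambda)$ be the global Bessel period attached to the principal form $S_d$ of discriminant $d$. By \cite[Lemmas 3.1 and 3.2]{CMS},
\begin{equation}\label{e:RB}
R(\Lambda):=\sum_{x\in H_D}\Lambda^{-1}(x)a(F,S_x)=\frac{h(D)}2(LM)^ke^{2\pi\Tr(S_d)}B(\phi_F^{L,M},\Lambda).
\end{equation}

Second, combine the refined Gan--Gross--Prasad formula \cite[Theorem 1.2]{FM} with the evaluation of the archimedean factor and the measure constant in \cite[Sec.~3]{DPSS}. This gives a constant $c_k>0$, depending only on $k$, such that
\begin{equation}\label{e:GGP}
\frac{h(d)^2e^{4\pi\Tr(S_d)}}4\cdot\frac{|B(\phi_F^{L,M},\Lambda)|^2}{\langle F,F\rangle}=c_k\,w(d)^2|d|^{k-1}\frac{L(1/2,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}\prod_pJ^\sharp_{\pi_p}(\ell_p,m_p).
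\end{equation}

With $u_{\pi_p}$ as in \eqref{e:u}, define
\begin{equation}\label{e:U}
U(\Lambda;L,M)=\prod_{p\mid M,\ p\nmid C(\Lambda)}\Big(1-\frac{\chi_d(p)}p\Big)\prod_{p\mid LM}u_{\pi_p}(\ell_p,m_p).
\end{equation}

\begin{theorem}\label{t:identity}
We have
\[
\frac{|R(\Lambda)|^2}{\langle F,F\rangle}=c_k\,w(D)^2L^{2k-3}|D|^{k-1}\,|U(\Lambda;L,M)|^2\,\frac{L(1/2,\pi\times\AI(\Lambda))}{L(1,\pi,\Ad)}.
\]
In particular \eqref{e:introidentity} holds.
\end{theorem}
\begin{proof}
By \eqref{e:Jratio} and Proposition \ref{p:local},
\[
\prod_pJ^\sharp_{\pi_p}(\ell_p,m_p)=L^{-3}M^{-4}\prod_{p\mid C(\Lambda)}\Big(1-\frac{\chi_d(p)}p\Big)^{-2}\prod_{p\mid LM}|u_{\pi_p}(\ell_p,m_p)|^2.
\]
Insert this in \eqref{e:GGP}. Then use \eqref{e:RB} and the class number formula for orders,
\[
\frac{h(D)}{w(D)}=\frac{h(d)}{w(d)}\,M\prod_{p\mid M}\Big(1-\frac{\chi_d(p)}p\Big).
\]
This gives the first assertion. The second is Parseval's identity on $H_D$.
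\end{proof}

\subsection{Preparatory lemmas}
We keep $F$ as above and put
\[
b(S)=|a(F,S)|^2\,|\disc(S)|^{\frac32-k}.
\]
The Rankin convolution $\sum_{[S]}|a(F,S)|^2\det(S)^{-s}$ converges for $\Re s>k$ (see \cite{BR}). Therefore
\begin{equation}\label{e:rankin}
\sum_{[S]:\ |\disc(S)|\le X}b(S)\ll X^{\frac32+\eps}.
\end{equation}
Let $\mathcal B(D,L)$ be the sum of $b(S)$ over the classes of content $L$ and discriminant $L^2D$. Let $\mathcal N(D)$ be the sum of $L(1/2,\pi\times\AI(\Lambda))$ over the primitive characters of $H_D$. These $L$-values are non-negative by Theorem \ref{t:identity}. Since $h(D)=|D|^{1/2+o(1)}$, formulas \eqref{e:introidentity} and \eqref{e:ubound} give
\begin{equation}\label{e:NB}
\mathcal N(D)\ll|D|^\eps\mathcal B(D,1),\qquad\mathcal B(dM^2,L)\ll(L|d|M)^\eps\sum_{t\mid M}\mathcal N(dM^2/t^2).
\end{equation}

\begin{lemma}\label{l:content}
For $X\ge1$ we have $\sum_{[S]:\ |\disc(S)|\le X}c(S)^{1/2}\,b(S)\ll X^{3/2+\eps}$.
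\end{lemma}
\begin{proof}
By \eqref{e:NB} and \eqref{e:rankin}, the sum is
\[
\ll X^\eps\sum_{L,t\ge1}L^{1/2}\sum_{|D|\le X/(Lt)^2}\mathcal B(D,1)\ll X^{\frac32+2\eps}\sum_{L,t\ge1}L^{-5/2}t^{-3}.\qedhere
\]
\end{proof}

Write $F\left(\mat{\tau}{z}{z}{\tau'}\right)=\sum_{m\ge1}\varphi_m(\tau,z)e^{2\pi im\tau'}$. With $\tau=x+iy$ and $z=u+iv$, put
\[
A(m)=m^{1-k}\int_{\SL_2(\Z)\bs\mathbb H}\int_{\C/(\Z\tau+\Z)}|\varphi_m(\tau,z)|^2e^{-4\pi mv^2/y}y^{k-3}\,du\,dv\,dx\,dy.
\]
Kohnen's estimate for Jacobi cusp forms (\cite[p.~172, Proposition]{Koh92}; see also \cite[(1.7)]{WY}) states that
\begin{equation}\label{e:kohnen}
b(S)\ll\big(m+|\disc(S)|^{\frac12+\eps}\big)A(m)\qquad\text{for }S=\mat{n}{r/2}{r/2}{m}.
\end{equation}
The next lemma goes in the opposite direction. Let $r_S(m)$ be the number of primitive $v\in\Z^2$ with $S[v]=m$.

\begin{lemma}\label{l:sturm}
We have $A(m)\ll m^{-1}\sum_{[S]}b(S)\,r_S(m)\,e^{-|\disc(S)|/m}$.
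\end{lemma}
\begin{proof}
Enlarge the domain of integration to $y\ge\sqrt3/2$, $|x|\le1/2$, $0\le u\le1$, $0\le v\le y$, and apply Parseval's identity in $x$ and $u$. For $S=\mat{n}{r/2}{r/2}{m}$ put $\Delta=4mn-r^2$. Then
\[
ny+rv+\frac{mv^2}y=\frac{\Delta y}{4m}+\frac my\Big(v+\frac{ry}{2m}\Big)^2.
\]
For fixed $m$, the coefficient $a(F,S)$ depends only on $\Delta$ and on $r\bmod 2m$. Summing over $r$ in a residue class unfolds the $v$-integral to $\R$, and we obtain
\[
A(m)\le\frac{m^{1-k}}{2\sqrt m}\sum_{r\bmod 2m}\sum_{\Delta}|a(F,S)|^2\int_{\sqrt3/2}^\infty y^{k-\frac52}e^{-\pi\Delta y/m}\,dy.
\]
The last integral is $\ll(m/\Delta)^{k-3/2}e^{-\Delta/m}$. If $S={}^t\gamma S_0\gamma$ with $\gamma\in\SL_2(\Z)$, then $S_0$ and the second column of $\gamma$ determine $\Delta$ and $r\bmod2m$. So each class $[S_0]$ occurs at most $r_{S_0}(m)$ times.
\end{proof}

\begin{lemma}\label{l:count}
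Let $g\ge1$ be an integer and let $Y>0$. The number of primitive $v\in\Z^2$ with $S[v]\le Y$ and $g^2\mid S[v]$ is
\[
\ll g^\eps\Big(1+\frac{Y\,c(S)^{1/2}}{g\,|\disc(S)|^{1/2}}\Big).
\]
\end{lemma}
\begin{proof}
Write $S=c(S)S_0$ and $q=g^2/\gcd(g^2,c(S))$. The divisibility condition becomes $q\mid S_0[v]$. Let $p^j\,\|\,q$ with $j\ge1$. Since $S_0$ is primitive, we may choose a basis of $\Z_p^2$ such that $S_0[(1,0)]$ is a unit. A primitive solution $v=(v_1,v_2)$ then has $v_2\in\Z_p^\times$. Up to a unit, $S_0[v]$ equals $(\xi-\vartheta_1)(\xi-\vartheta_2)$, where $\xi=v_1/v_2$ and $\vartheta_1,\vartheta_2\in\overline{\Q}_p$. One of the two factors has valuation at least $j/2$. Hence $\xi$ lies in at most two residue classes modulo $p^{\lceil j/2\rceil}$.

It follows that our vectors lie in at most $2^{\omega(q)}$ sublattices of $\Z^2$, each of index $I\ge q^{1/2}\ge g\,c(S)^{-1/2}$. Consider those in one sublattice, and suppose that there are more than two. They form a centrally symmetric set and have distinct directions. Order them by angle. Consecutive vectors span disjoint triangles of area at least $I/2$ inside the ellipse $S[v]\le Y$. This ellipse has area $2\pi Y|\disc(S)|^{-1/2}$, and the lemma follows.
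\end{proof}

\begin{proposition}\label{p:squares}
For $X\ge1$ and integers $g\ge1$ we have $\sum_{m\le X,\ g^2\mid m}A(m)\ll X^{1+\eps}/g$.
\end{proposition}
\begin{proof}
It suffices to treat a range $Y/2<m\le Y$ with $g^2\le Y\le X$. By Lemmas \ref{l:sturm} and \ref{l:count}, its contribution is
\[
\ll Y^{\eps}\sum_{[S]}b(S)e^{-|\disc(S)|/Y}\Big(\frac1Y+\frac{c(S)^{1/2}}{g\,|\disc(S)|^{1/2}}\Big).
\]
By Lemma \ref{l:content} and partial summation this is $\ll Y^{2\eps}(Y^{1/2}+Y/g)$. Finally $Y^{1/2}\le Y/g$.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{t:meansquare}
For any $F\in S_k(\Gamma)$ and any $D<0$ we have $\sum_{[S]:\ \disc(S)=D}b(S)\ll|D|^{1+\eps}$.
\end{theorem}
\begin{proof}
We may assume that $F$ is a Hecke eigenform. If it is a Saito--Kurokawa lift, then $b(S)\ll|D|^{1/2+\eps}$ by \cite[Theorem 1.2.2]{PS}. There are $O(|D|^{1/2+\eps})$ classes, so the result follows.

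Otherwise, represent each class by a matrix $\mat{n}{r/2}{r/2}{m}$ with $m\le|D|^{1/2}$. The class is determined by $m$ and by a residue $r\bmod2m$ with $r^2\equiv D\pmod{4m}$. There are $O(m^\eps g)$ such residues, where $g^2$ is the largest square dividing $\gcd(m,D)$. By \eqref{e:kohnen} and Proposition \ref{p:squares}, the sum is
\[
\ll|D|^{\frac12+\eps}\sum_{g^2\mid D}g\sum_{\substack{m\le|D|^{1/2}\\ g^2\mid m}}A(m)\ll|D|^{1+3\eps}.\qedhere
\]
\end{proof}

This proves Theorem \ref{t:intromean}. The sum in Corollary \ref{c:moment} equals $\sum_{t\mid M}\mathcal N(D/t^2)$, so the corollary follows from \eqref{e:NB} and Theorem \ref{t:meansquare}.

\section{Tempered forms with large Fourier coefficients}\label{s:large}

\subsection{The quadratic space}
Let $K$ and $E$ be as in Theorem \ref{t:introlarge}, with discriminants $d<0$ and $\Delta\ge1$. Choose $\delta\in E$ of trace zero with $\delta^2=\Delta$. Let $B$ be the definite quaternion algebra over $\Q$ with generators $\mathbf i,\mathbf j$ satisfying
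\[
\mathbf i^2=d\Delta,\qquad\mathbf j^2=-1,\qquad\mathbf i\mathbf j=-\mathbf j\mathbf i.
\]
Let $B^0$ be its trace zero subspace. Put $K'=\Q(\mathbf i)$, and let $\chi$ be the quadratic idele class character attached to $K'$. Consider
\[
V=\Q\oplus\delta^{-1}B^0\subset B\otimes E,
\]
with the reduced norm $Q$ as quadratic form. It is positive definite, of dimension $4$ and discriminant $\Delta$. The vectors $e=1$ and $u=\delta^{-1}\mathbf i$ are orthogonal, with $Q(e)=1$ and $Q(u)=|d|$. Let $V_2$ be their orthogonal complement.

Define algebraic groups over $\Q$ by
\[
\mathcal T=K'^\times/\Q^\times\ \subset\ \mathcal H=B^\times/\Q^\times\ \subset\ \mathcal G=(B\otimes E)^\times/E^\times.
\]
Let $*$ be the product of the canonical involutions of $B$ and $E$. The elements of $\SO(V)$ are the maps $x\mapsto t^{-1}bxb^*$ with $t^2={\rm N}_{E/\Q}\nr(b)$. This defines a homomorphism $\SO(V)\to\mathcal G$ with kernel $\{\pm1\}$. It identifies the stabilizer of $e$ with $\mathcal H$, and the stabilizer of $(e,u)$ with $\mathcal T$. We use it to regard functions on $[\mathcal G]$ as functions on $[\SO(V)]$.

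We also write $\chi$ for the character $\chi\circ\nr$ of $[\mathcal H]$. It is trivial on $\mathcal T(\A)$. Since $\nr(\mathbf j)=1$, each of its local components is trivial on $\mathbf j$. The compact spaces $[\mathcal T]$ and $[\mathcal H]$ are given probability measures.

\subsection{A distinguished representation}
Fix a prime $p_0$ that is split in $E$, inert in $K'$ and unramified in $B$. Then $\mathcal G(\Q_{p_0})=\PGL_2(\Q_{p_0})^2$, with $\mathcal H(\Q_{p_0})$ as the diagonal. Let $\tau$ be a supercuspidal representation of $\PGL_2(\Q_{p_0})$ with odd conductor exponent. Twisting by the unramified character $\chi_{p_0}$ changes the sign of its root number, so $\tau\not\simeq\tau\chi_{p_0}$. As $\tau$ is self-dual,
\begin{equation}\label{e:nofunctional}
\tau\boxtimes\tau\chi_{p_0}\text{ has no non-zero functional invariant under a conjugate of }\mathcal H(\Q_{p_0}).
\end{equation}

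\begin{lemma}\label{l:globalize}
There are an irreducible automorphic representation $\sigma$ of $\mathcal G(\A)$, with $\sigma_\infty$ trivial and $\sigma_{p_0}=\tau\boxtimes\tau\chi_{p_0}$, and a smooth vector $f\in\sigma$, such that
\[
\kappa:=\int_{[\mathcal H]}f(x)\chi(x)\,dx\ne0.
\]
\end{lemma}
\begin{proof}
Let $\xi\ne0$ be a matrix coefficient of $\tau$; it is compactly supported. Define $\Psi=\prod_v\Psi_v$ on $\mathcal G(\A)$ as follows. Put $\Psi_\infty=1$ and $\Psi_{p_0}(g_1,g_2)=\xi(g_1)\overline{\xi(g_2)}\chi_{p_0}(\det g_2)$. At the remaining places take the characteristic function of a compact open subgroup $U$ such that $\chi$ is trivial on $U\cap\mathcal H(\A)$. The Poincar\'e series $f_0(x)=\sum_{\gamma\in\mathcal G(\Q)}\Psi(\gamma x)$ satisfies
\[
\int_{[\mathcal H]}f_0(x)\chi(x)\,dx=\sum_{\gamma\in\mathcal G(\Q)/\mathcal H(\Q)}\int_{\mathcal H(\A)}\Psi(\gamma x)\chi(x)\,dx.
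\]
Since $\Psi$ has compact support and $[\mathcal H]$ is compact, only finitely many cosets $\gamma\mathcal H(\A)$ meet the support of $\Psi$. Fix a prime $p\ne p_0$. The group $\mathcal H(\Q_p)$ is closed in $\mathcal G(\Q_p)$, so after shrinking $U$ at $p$ only the trivial coset remains. Its contribution is a positive multiple of $\int|\xi|^2$.

Now $f_0$ is a finite sum of vectors in irreducible automorphic representations, all with the required components at $\infty$ and $p_0$. At least one of these vectors has non-zero period.
\end{proof}

\subsection{The theta lift}
Choose a lattice $\mathcal L_2\subset V_2$ on which $Q$ is integral. Let $\Sigma$ be a finite set of primes containing the divisors of $2d\Delta p_0$. We take it so large that for $p\notin\Sigma$ the lattice $\Z e\oplus\Z u\oplus\mathcal L_2$ is unimodular at $p$, the vector $f$ is spherical at $p$, and $f$ is fixed by the stabilizer of this lattice in $\SO(V)(\Q_p)$. For $p\in\Sigma$, let $U_p\subset\SO(V)(\Q_p)$ be a compact open subgroup fixing $f$. For a large integer $r$ put
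\[
n=\prod_{p\in\Sigma}p^r,\qquad\mathcal L=\Z e\oplus\Z nu\oplus n^2\mathcal L_2,\qquad\Omega_p=\{h\in\SO(V)(\Q_p):e,\,nu\in h\mathcal L_p\}.
\]
The set $\Omega_p$ is non-empty, open, and compact modulo $\mathcal T(\Q_p)$. Let $\iota\in\mathcal H(\Q)$ be the image of $\mathbf j$, so that $\iota e=e$ and $\iota u=-u$.

\begin{lemma}\label{l:support}
If $r$ is large enough, then $\Omega_p\subset\mathcal T(\Q_p)\{\pm1,\pm\iota\}U_p$ for every $p\in\Sigma$.
\end{lemma}
\begin{proof}
Let $h\in\Omega_p$ and put $(x_1,x_2)=h^{-1}(e,nu)$. Write $x_i=a_ie+nb_iu+n^2w_i$ with $a_i,b_i\in\Z_p$ and $w_i\in\mathcal L_{2,p}$. We use in turn that $Q(x_1)=1$, that $x_1\perp x_2$, and that $Q(x_2)=n^2|d|$. This gives
\[
a_1^2\equiv1,\qquad2a_2\equiv0,\qquad4d(b_2^2-1)\equiv0\pmod{n^2\Z_p}.
\]
So for large $r$, the pair $h^{-1}(e,u)=(x_1,x_2/n)$ is as close as we wish to one of the four pairs $(\pm e,\pm u)$. These are the images of $(e,u)$ under $\pm1$ and $\pm\iota$. Their $U_p$-orbits are open in the $\SO(V)(\Q_p)$-orbit of $(e,u)$, and the lemma follows.
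\end{proof}

Fix such an $r$. For $x=(x_1,x_2)\in V^2$, let $Q(x)$ be the matrix of the binary form $Q(Xx_1+Yx_2)$. Define
\[
F(Z)=\int_{[\SO(V)]}f(h)\sum_{x\in(h\mathcal L)^2}e^{2\pi i\Tr(Q(x)Z)}\,dh.
\]
This is a finite linear combination of theta series of lattices in the genus of $\mathcal L$. It is therefore a Siegel modular form of weight $2$ and character $\chi_E$ for $\Gamma_0(N)$, where $N$ is the level of $\mathcal L$. The prime divisors of $N$ are the elements of $\Sigma$.

\begin{proposition}\label{p:coefficients}
For a prime $\ell\notin\Sigma$ that is inert in $K'$, put $S_\ell=\diag(1,|d|n^2\ell^2)$. There is a constant $C>0$, independent of $\ell$, such that
\[
a(F,S_\ell)=-C\kappa\,\ell+O(\ell^{1/2}).
\]
\end{proposition}
\begin{proof}
By Witt's theorem, $\SO(V)(\Q)$ acts transitively on the pairs $x$ with $Q(x)=S_\ell$. One such pair is $(e,n\ell u)$, with stabilizer $\mathcal T$. Unfolding, we find that up to a positive constant $a(F,S_\ell)$ equals
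\begin{equation}\label{e:unfold}
\int_{\mathcal T(\A_{\rm f})\bs\SO(V)(\A_{\rm f})}\mathbf 1[\,e,\,n\ell u\in h\mathcal L\,]\int_{[\mathcal T]}f(th)\,dt\,dh.
\end{equation}
We examine the condition on $h$ one prime at a time.

If $p\in\Sigma$, the condition is $h_p\in\Omega_p$, because $\ell$ is a unit at $p$. If $p\notin\Sigma$ and $p\ne\ell$, then $e$ and $n\ell u$ span a unimodular sublattice of $\mathcal L_p$. By Witt's theorem over $\Z_p$ the condition is $h_p\in\mathcal T(\Q_p)\SO(\mathcal L_p)$, so this prime contributes the factor $1$.

At $\ell$, the unimodular lattices containing $e$ are the lattices $\Z_\ell e\oplus\delta^{-1}(\mathcal O\cap B^0_\ell)$, where $\mathcal O$ is a maximal order of $B_\ell$. They form the vertices of the tree of $\mathcal H(\Q_\ell)\simeq\PGL_2(\Q_\ell)$. Since $\ell$ is inert in $K'$, exactly one maximal order contains $\mathbf i$. It corresponds to $\mathcal L_\ell$ and is fixed by $\mathcal T(\Q_\ell)$. The maximal orders containing $\ell\mathbf i$ are this one and its $\ell+1$ neighbours. So the integration at $\ell$ applies $1+T_\ell$, where $T_\ell$ is the Hecke operator on $\mathcal H$.

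Put $\Omega=\prod_{p\in\Sigma}\mathcal T(\Q_p)\bs\Omega_p$, and let $f_h$ be the function $x\mapsto f(xh)$ on $[\mathcal H]$. Then \eqref{e:unfold} equals
\begin{equation}\label{e:unfold2}
\int_\Omega\int_{[\mathcal T]}\big((1+T_\ell)f_h\big)(t)\,dt\,dh.
\end{equation}
By Lemma \ref{l:support}, and because $-1$ acts trivially on $f$, each $f_h$ may be replaced by a translate of $f|_{[\mathcal H]}$ by an element of $\prod_{p\in\Sigma}\{1,\iota\}$. There are finitely many such translates. Each is trivial at infinity and spherical outside $\Sigma$. We decompose each of them into its finitely many irreducible components on $\mathcal H(\A)$.

An infinite-dimensional component corresponds to an elliptic cusp form of weight $2$. There $T_\ell$ has eigenvalue $O(\ell^{1/2})$, so these components contribute $O(\ell^{1/2})$ to \eqref{e:unfold2}.

The other components are multiples of characters $\eta\circ\nr$ with $\eta^2=1$. By class field theory, the integral of $\eta\circ\nr$ over $[\mathcal T]$ vanishes unless $\eta=1$ or $\eta=\chi$. The trivial character does not occur, by \eqref{e:nofunctional}. The coefficient of $\chi$ is $\kappa$ for every one of our translates, since $\chi_p(\iota)=1$ for all $p$. Finally $T_\ell\chi=-(\ell+1)\chi$, and $\chi=1$ on $[\mathcal T]$. So the characters contribute $-\vol(\Omega)\kappa\ell$ to \eqref{e:unfold2}.
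\end{proof}

\subsection{Main result}
\begin{theorem}\label{t:large}
The form $F$ is a non-zero tempered cuspidal eigenform, and $|a(F,S_\ell)|\asymp\det(S_\ell)^{1/2}$ for all large primes $\ell$ that are inert in $K'$. If $E$ is a field, then $L^\Sigma(s,F,\std)$ is holomorphic at $s=1$.
\end{theorem}
\begin{proof}
The assertion about $a(F,S_\ell)$, and with it the non-vanishing of $F$, follows from Proposition \ref{p:coefficients} and Lemma \ref{l:globalize}.

For $\gamma\in\Gamma$, the form $F|_2\gamma$ is the theta lift of $f$ with respect to another Schwartz function on $V(\A_{\rm f})^2$. As $V$ is definite, its singular Fourier coefficients come from linearly dependent pairs $(x_1,x_2)$. So they are integrals of periods of translates of $f$ over $[\SO(V)]$, or over $[\SO(x^\perp)]$ for some non-zero $x\in V$. At $p_0$, the image of $\SO(x^\perp)$ in $\mathcal G$ is conjugate to $\mathcal H$. By \eqref{e:nofunctional} all these periods vanish. Thus $F$ is a cusp form.

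By the unramified theta correspondence \cite{Ral}, $F$ is an eigenfunction of the spherical Hecke algebra of $\Sp_4(\Q_p)$ for $p\notin\Sigma$, and
\[
L^\Sigma(s,F,\std)=L^\Sigma(s,\chi_E)\,L^\Sigma(s,\sigma,\As\otimes\chi_E).
\]
Here $\As$ is the four-dimensional Asai representation, which is the tensor product when $E=\Q\oplus\Q$. Since $\sigma_{p_0}$ is supercuspidal and $\sigma_\infty$ is trivial, $\sigma$ transfers to a cuspidal Hilbert modular form of parallel weight $2$, or to a pair of elliptic cusp forms of weight $2$. These are tempered (see \cite{Bla}), and hence so is $F$.

Now let $E$ be a field, and let $\sigma'$ be the Galois conjugate of $\sigma$. Looking at $p_0$, we see that $\sigma'\not\simeq\sigma$. Both are self-dual, so
\[
L^\Sigma(s,\sigma\times\sigma')=L^\Sigma(s,\sigma,\As)\,L^\Sigma(s,\sigma,\As\otimes\chi_E)
\]
is holomorphic at $s=1$. Neither factor vanishes at $s=1$, by \cite{Sha}. So neither has a pole there, and the same is true of $L^\Sigma(s,F,\std)$.
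\end{proof}

The matrices $S_\ell$ are primitive, of discriminant $4dn^2\ell^2$. So Theorem \ref{t:introlarge} follows.

\begin{remark}
When $E=\Q\oplus\Q$, the form $F$ is a Yoshida lift of a weight $2$ form and its twist by $\chi_d$. The weight cannot be raised by this method. The main term in Proposition \ref{p:coefficients} is the contribution of a unary theta series to the first Fourier--Jacobi coefficient of $F$, and such series have weight at most $3/2$.
\end{remark}

\begin{thebibliography}{DPSS}

\bibitem[Ass]{Ass} E.~Assing, \emph{New bounds for fundamental Fourier coefficients of Siegel modular forms}, Int. Math. Res. Not. (2025); arXiv:2411.00450.

\bibitem[Bla]{Bla} D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in: Noncommutative geometry and number theory, Vieweg, 2006, 35--56.

\bibitem[BR]{BR} S.~B\"ocherer and S.~Raghavan, \emph{On Fourier coefficients of Siegel modular forms}, J. Reine Angew. Math. \textbf{384} (1988), 80--101.

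\bibitem[CMS]{CMS} F.~Comtat, J.~Marzec-Ballesteros and A.~Saha, \emph{Bounds on Fourier coefficients and global sup-norms for Siegel cusp forms of degree 2}, arXiv:2307.07376.

\bibitem[DPSS]{DPSS} M.~Dickson, A.~Pitale, A.~Saha and R.~Schmidt, \emph{Explicit refinements of B\"ocherer's conjecture for Siegel modular forms of squarefree level}, J. Math. Soc. Japan \textbf{72} (2020), 251--301.

\bibitem[FM]{FM} M.~Furusawa and K.~Morimoto, \emph{On the Gross--Prasad conjecture with its refinement for $(\SO(5),\SO(2))$ and the generalized B\"ocherer conjecture}, Compos. Math. \textbf{160} (2024).

\bibitem[HY]{HY} M.-L.~Hsieh and S.~Yamana, \emph{Bessel periods and anticyclotomic $p$-adic spinor $L$-functions}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[Kit]{Kit} Y.~Kitaoka, \emph{Fourier coefficients of Siegel cusp forms of degree two}, Nagoya Math. J. \textbf{93} (1984), 149--171.

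\bibitem[Ko92]{Koh92} W.~Kohnen, \emph{Estimates for Fourier coefficients of Siegel cusp forms of degree two, II}, Nagoya Math. J. \textbf{128} (1992), 171--176.

\bibitem[Ko93]{Koh93} W.~Kohnen, \emph{Estimates for Fourier coefficients of Siegel cusp forms of degree two}, Compositio Math. \textbf{87} (1993), 231--240.

\bibitem[Ko22]{Koh22} W.~Kohnen, \emph{On the growth of Fourier coefficients of Siegel cusp forms of degree two}, Res. Math. Sci. \textbf{9} (2022), Paper 50.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Refined global Gan--Gross--Prasad conjecture for Bessel periods}, J. Reine Angew. Math. \textbf{717} (2016), 133--194.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.

\bibitem[MV]{MV} Ph.~Michel and A.~Venkatesh, \emph{Equidistribution, $L$-functions and ergodic theory: on some problems of Yu.~Linnik}, Proc. ICM 2006, Vol.~II, 421--457.

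\bibitem[PS]{PS} B.~Paul and A.~Saha, \emph{On Fourier coefficients and Hecke eigenvalues of Siegel cusp forms of degree 2}, arXiv:2207.06198.

\bibitem[PSP]{PSP} D.~Prasad and R.~Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. \textbf{616} (2008), 219--236.

\bibitem[Ral]{Ral} S.~Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. \textbf{104} (1982), 469--515.

\bibitem[RS]{RS} H.~L.~Resnikoff and R.~L.~Salda\~na, \emph{Some properties of Fourier coefficients of Eisenstein series of degree two}, J. Reine Angew. Math. \textbf{265} (1974), 90--109.

\bibitem[SV]{SV} Y.~Sakellaridis and A.~Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[SP]{SP} R.~Schulze-Pillot, \emph{Thetareihen positiv definiter quadratischer Formen}, Invent. Math. \textbf{75} (1984), 283--299.

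\bibitem[Sha]{Sha} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem[Sug]{Sug} T.~Sugano, \emph{On holomorphic cusp forms on quaternion unitary groups of degree 2}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1985), 521--568.

\bibitem[WY]{WY} H.~Wang and S.~Yi, \emph{An unconditional $5/12$ saving for Fourier coefficients of Siegel cusp forms of degree two}, arXiv:2612.27136.

\bibitem[Yos]{Yos} H.~Yoshida, \emph{Siegel's modular forms and the arithmetic of quadratic forms}, Invent. Math. \textbf{60} (1980), 193--248.

\end{thebibliography}

\end{document}
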